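\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,xspace,enumitem}

\newcommand\PI{PI\xspace}
\newcommand\PII{PII\xspace}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\col{\operatorname{col}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title{Transitive Avoidance Games Won in Bounded Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In an avoidance game two players alternately claim points of a
  board, and whoever first owns one of a given family of sets (the
  `lines') loses. By results of Johnson, Leader and Walters and of
  Gehnen and Triesch, some transitive avoidance game on $n$ points is
  a first player win if and only if $n$ is not $3$, $5$, $7$ or a
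  power of~$2$.

  We show that, for every such $n$, both the size of the lines and the
  length of the game can be bounded by an absolute constant. Indeed,
  for every large enough $r$, and every large $n$ that is not a power
  of~$2$, all lines can have size $r$ and the win can take only
  $r+O(1)$ moves. The construction also gives a transitive first
  player win on an infinite board, answering a question of Johnson,
  Leader and Walters. In the other direction, for infinitely many of
  these $n$, lines of size at most~$4$ are not enough.
\end{abstract}

\section{Introduction}
An \emph{avoidance game} is given by a set, the \emph{board}, and a
family of finite subsets of it, the \emph{lines}. Player~I and
Player~II claim free points alternately, and the first to own every
point of a line loses. If this never happens then the game is drawn.
The game is \emph{transitive} if the permutations of the board that
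preserve the family of lines form a transitive group.

Moving first looks like a handicap in such a game. Nevertheless,
Johnson, Leader and Walters~\cite{JLW} constructed a transitive
Player~I win on $n$ points for every $n$ that is neither a prime nor a
power of~$2$. They showed that there is none when $n$ is $3$, $5$, $7$
or a power of $2$, and found examples for $n=11$ and $n=13$ by
computer. Gehnen and Triesch~\cite{GT} dealt with all primes
$n\ge17$, so the possible board sizes are known.

Much less is known about how short the lines can be, or how quickly
Player~I can win. There are examples in~\cite{JLW} with lines of
size~$3$ for special $n$, such as $n\equiv6\pmod{12}$, and examples on
$3^d$ and $6\cdot3^d$ points that are won in time $o(n)$. It is also
observed there that a winning strategy must be prepared to play at any
point of the board, which suggests that the time ought to grow
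with~$n$. Our main result is that it need not. Say that Player~I
\emph{wins within $s$ moves} if he can force Player~II to lose on or
before the latter's $s$th move.

\begin{theorem}\label{t:main}
  There is an absolute constant $C$ such that, whenever $n$ is not
  $3$, $5$, $7$ or a power of $2$, there is a transitive avoidance
  game on $n$ points, with all lines of size at most $C$, that
  Player~I wins within $C$ moves.
\end{theorem}

Question~2 of~\cite{JLW} asks for which $n$ and $r$ there is a
transitive Player~I win on $n$ points with all lines of size exactly
$r$. We answer this when $r$ is at least a constant and at most a
small multiple of $n^{1/4}$. In this range the powers of~$2$ are the
only exceptions.

\begin{theorem}\label{t:uniform}
  There is an absolute constant $C$ such that, if $r\ge C$, $n\ge
  Cr^4$ and $n$ is not a power of $2$, then there is a transitive
  avoidance game on $n$ points, with all lines of size $r$, that
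  Player~I wins within $r+C$ moves.
\end{theorem}

Nobody can lose such a game before his $r$th move, so the time is best
possible up to the additive constant. Theorem~\ref{t:main} follows by
fixing $r$ and using the games of~\cite{JLW,GT} for the finitely many
$n$ that remain.

Question~5 of~\cite{JLW} asks whether an infinite transitive avoidance
game can be a Player~I win. The same construction shows that it can.

\begin{theorem}\label{t:infinite}
  There is an absolute constant $C$ such that, for every $r\ge C$,
  there is a translation-invariant avoidance game on $\Z$, with all
  lines of size $r$, that Player~I wins within $r+C$ moves.
\end{theorem}

One might hope that Theorem~\ref{t:uniform} holds for all $r\ge3$.
This is false.

\begin{theorem}\label{t:small}
  There are infinitely many primes $p$ for which no transitive
  avoidance game on $2p$ points with all lines of size at most $4$ is
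  a Player~I win.
\end{theorem}

Our constants are very large, and we do not determine all the possible
pairs $(n,r)$.

\medskip We prove Theorem~\ref{t:small} in Section~\ref{s:pairing}.
In Section~\ref{s:opening} we give an opening of bounded length that
Player~II cannot imitate. In Section~\ref{s:game} we design lines that
turn this asymmetry into a win, and so prove
Theorems~\ref{t:uniform} and~\ref{t:infinite}. We finish with some
open problems. As in~\cite{JLW}, the players are called \PI and \PII.

\section{Games for which pairing works}\label{s:pairing}
If some automorphism of a game is a fixed-point-free involution, then
\PII avoids losing by answering each move with its
image~\cite[Lemma~8]{JLW}. We show that short lines can force such an
automorphism to exist.

We use two known facts about a prime $p>23$. A transitive group of
degree $p$ has a normal subgroup $\Z_p$ or $A_p$, unless
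$p=(s^d-1)/(s-1)$ for some prime power $s$. A primitive group of
degree $2p$ contains $A_{2p}$, unless $2p-1$ is a square or a prime
power. These follow from theorems of Burnside and Wielandt
(see~\cite{Wie}) and the classification of $2$-transitive groups
(see~\cite{Cam}).

\begin{proof}[Proof of Theorem~\ref{t:small}]
  Take a prime $p\equiv83\pmod{120}$ that is not of the form
  $(s^d-1)/(s-1)$. Only $O(\sqrt x\log x)$ primes up to $x$ have that
  form, so there are infinitely many choices. Note that
  $p\equiv3\pmod8$, and that $2p-1\equiv45\pmod{120}$ is neither a
  square nor a prime power. Let $H$ be the automorphism group of a
  transitive game on $2p$ points with lines of size at most~$4$. We
  find a fixed-point-free involution in~$H$.

  If $H$ is primitive then it is $4$-transitive, so every permutation
  preserves the lines and we are done.

  Suppose that $H$ has two blocks of size $p$. A Sylow $p$-subgroup
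  $P$ is transitive on each. By the Frattini argument, $P$ is
  normalised by some $g$ of $2$-power order that swaps the blocks. If
  $|P|=p$ then, since $p\equiv3\pmod 4$, the element $g^2$ centralises
  $P$. So $g^2$ is a translation of each block, and hence $g^2=1$.

  If $|P|=p^2$, identify the board with $\{0,1\}\times\Z_p$ so that
  $P$ translates the blocks independently, $g(0,x)=(1,x)$ and
  $g(1,x)=(0,ax+b)$. Here $a$ has $2$-power order, so $a=\pm1$. Let
  $\sigma(i,x)=(1-i,x)$. A set of at most two points of $\Z_p$ is a
  translate of its negative, and every line has at most two points in
  one of the blocks. So its image under $\sigma$ differs from its
  image under $g$ or $g^{-1}$ by an element of $P$. Thus $\sigma\in H$.

  Finally, suppose that $H$ has $p$ blocks of size $2$, and let
  $V\le\F_2^p$ be the kernel of the action on blocks. If $V=0$ then
  $H$ has a normal subgroup $\Z_p$ or $A_p$. In this subgroup the
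  stabiliser of a block has no subgroup of index~$2$, so there are two
  orbits of size $p$ and we are in the previous case.

  If $V\ne0$ then, ordering the blocks along a $p$-cycle, $V^\perp$ is
  a proper ideal of $\F_2[x]/(x^p-1)$. So its members all vanish at
  some $p$th root of unity, and none has weight~$1$. A member of
  weight~$3$ would give $p$th roots of unity with $1+u+v=0$. Since
  $2^{(p-1)/2}\equiv-1\pmod p$, we would also have
  $1+u^{-1}+v^{-1}=0$. Then $uv=1$ and $u^2+u+1=0$, so $u$ has
  order~$3$, which is impossible. Hence all members of $V^\perp$ of
  weight at most $4$ have even weight, and so any four blocks are
  flipped simultaneously by some element of $V$. The involution that
  flips every block therefore preserves the lines.
\end{proof}

\section{An opening that cannot be copied}\label{s:opening}
\subsection{Boards}
Our board is $\Z_m\times\Z_q$, and the sets $\{i\}\times\Z_q$ are its
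\emph{bins}. A \emph{shift} is a map $(i,x)\mapsto(i,x+u_i)$, and a
\emph{reflection} is a map $(i,x)\mapsto(i,u_i-x)$. We use three kinds
of board, each with a transitive group~$G$.
\begin{enumerate}[label=(\alph*)]
  \item $m=1$, and $q$ is odd or $q=\infty$ (where $\Z_\infty=\Z$).
  The group consists of all shifts.
  \item $m\ge3$ is odd and $q$ is a power of $2$. The group is
  generated by $(i,x)\mapsto(i+1,x)$ and the shifts with $\sum u_i=0$.
  \item $m\ge2$ is a power of $2$ and $q$ is odd. The group is
  generated by all shifts and the map $\gamma$ with
  $\gamma(-1,x)=(0,-x)$ and $\gamma(i,x)=(i+1,x)$ for $i\ne-1$.
\end{enumerate}
The group in (b) is taken from~\cite{JLW}, as is the idea, used below,
of confining a sum over its bins to half of $\Z_q$. In (c) the
quotient of $G$ by the shifts is cyclic of order $2m$, and $\gamma^m$
is a reflection. So every element other than a shift has a power that
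is a reflection.

We work in two settings. A \emph{narrow} board is any of the above,
with $m$ regarded as fixed. A \emph{wide} board is one of kind (c)
with both $m$ and $q$ large. Constants may depend on $m$ for narrow
boards, and are absolute for wide boards.

\begin{proposition}\label{p:main}
  \leavevmode
  \begin{enumerate}[label=(\roman*)]
    \item For each $m\ge1$ there is a $C_m$ such that, if $r\ge C_m$
    and $q\ge C_mr^2$, then the board carries a $G$-invariant game
    with all lines of size $r$ that \PI wins within $r+C_m$ moves.
    \item There is a $C_0$ such that the same holds, with $r+C_0$
    moves, on each board of kind~(c) with $\min(m,q,r)\ge C_0$ and
    $\max(m,q)\ge C_0r^2$.
  \end{enumerate}
\end{proposition}

\begin{proof}[Deduction of Theorems~\ref{t:uniform} and~\ref{t:infinite}]
  For $\Z$, and for odd $n$, use (i) with $m=1$. Otherwise write
  $n=2^ab$ with $a\ge1$ and $b\ge3$ odd. The larger of $2^a$ and $b$
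  is at least $\sqrt C\,r^2$. If both are at least $C_0$, use (ii). If
  not, use (i) with $m$ the smaller of them. Only finitely many $C_m$
  are involved, so one value of $C$ suffices.
\end{proof}

The rest of this section and the next prove Proposition~\ref{p:main}.
We always assume that $C_m$ or $C_0$ is large compared with all other
constants.

\PI will play his opening inside a union of boundedly many bins, called
an \emph{arena}. On a narrow board the only arena is the whole board.
On a wide board the arenas are given by the following standard type of
difference construction.

\begin{lemma}
  If $m\ge4$ is a power of $2$, then $\Z_m$ has a
  translation-invariant family of subsets, of sizes $3$, $4$ or $8$,
  such that each pair of elements lies in exactly one of them.
\end{lemma}
\begin{proof}
  For $m=4$ or $8$ take $\Z_m$ itself. For $m=4g\ge16$, use the family
  for $\Z_g$ on each coset of $4\Z_m$, and add the translates of
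  $\{0,g-i,g+i\}$ for odd $i$ with $0<i<g$. The differences
  $\pm(g-i),\pm(g+i),\pm2i$ cover each residue not divisible by $4$
  exactly once.
\end{proof}

\subsection{Seeds and flats}
Fix a multiple $k$ of $6$ such that, for each number $c$ of bins that
an arena can have, we can write
\[
k=k_1+\dots+k_c,\qquad k_i\text{ even},\quad k_1\ge20,\quad k_{i+1}\ge3k_i.
\]
Fix such an expression for each $c$, and note that $k_c>2k/3$. Put
$j=k+1$ and $L=k^4$.

A set is \emph{Sidon} if no non-zero difference occurs in it twice. A
\emph{cluster} is a Sidon subset of a bin that lies in an arc
$\{a,a+1,\dots,a+L\}$. Its first point along this arc is its
\emph{root}.

\begin{defn}
  A \emph{seed} is a union of clusters, one in each bin of an arena,
  whose sizes are $k_1,\dots,k_c$ in some order. On boards of kind (b)
  we also require the sum of the roots to lie in $[0,q/2)$ modulo~$q$.
  A \emph{double} is a union of two disjoint seeds in the same arena.
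\end{defn}

\PI will begin by making a seed. If \PII makes one too, we want there
to be a single point that both of them need next. The following lemma
provides it.

\begin{lemma}\label{l:flats}
  There is a $G$-invariant family of $(2k+1)$-sets, called
  \emph{flats}, with the following properties. Each flat consists of a
  double and one more point of its arena, each double lies in a flat,
  and distinct flats have fewer than $2k$ common points.
\end{lemma}

We prove this at the end of the section. Say that a double is
\emph{near} a set $E$ if, for some way of writing it as two seeds, all
its clusters meet~$E$. Let $\Gamma(E)$ be the union of the flats that
contain a double near $E$. If $|E|\le2j$ then the number of such
doubles, and so also $|\Gamma(E)|$, is bounded in terms of $k$ alone.

\subsection{Colours and names}
Next we set up a way for one set of points to describe another. Put
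\[
t=20j,\qquad J=6t+2,\qquad h=J+14j,
\]
let $K$ be sufficiently large in terms of $k$, and put $R=7jK$ and
$M_1=100j^5K$. For each $H\subseteq\Z_{M_1}$ with $|H|\le3j^2$ choose
an integer $e_H>L$, so that the intervals
\[
I_H=[e_H-L,\;Re_H+L]
\]
are disjoint. Let $M_2$ be a prime larger than $M_1$ and than every
element of these intervals, and let $M=M_1M_2$. Let $\Lambda$ be a
constant multiple of $M$, to be fixed in Section~\ref{s:lines}.

The \emph{long direction} is $\Z_m$ if the board is wide and $m>q$, and
is $\Z_q$ otherwise. There are Sidon sets of $s$ positive integers with
largest element $O(s^2)$~\cite{ET}. So we may take a Sidon set of $3rM$
positive multiples of $\Lambda$, with largest element $O(r^2)$, and
split it into sets $D_g$ ($g\in\Z_M$) of size $3r$.

Each pair of points is given a set of \emph{codes} in $\Z_M$. Two
points in one bin are compared in the cycle $\Z_q$. On a wide board,
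two points in different bins are compared by taking their bins in the
cycle $\Z_m$. In either case the codes are plus and minus the lengths
of the two arcs between them (there is just one arc in $\Z$). If the
comparison is in the long direction, and the length of the shorter arc
is a difference of two elements of $D_g$, then $g$ is a further code.
On a narrow board, points in different bins have no codes.

Codes are $G$-invariant, and a pair has at most five of them. If we cut
a cycle anywhere and number its elements consecutively, then the
difference of two of these numbers, in either order, is a code of the
corresponding pair.

\begin{defn}
  The \emph{colours} of a set $P$ are the codes of its pairs, reduced
  modulo $M_1$; they form the set $\col(P)$. We say that $P$
  \emph{names} $H$ if one of its codes, reduced modulo $M_2$, lies in
  $I_H$. The \emph{palette} $\Pi(P)$ is the union of the sets that $P$
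  names.
\end{defn}

If $|P|\le j$ then $|\col(P)|\le3j^2$ and $|\Pi(P)|\le9j^4$. Thus a
palette contains only a small fraction of the $M_1$ colours.

\subsection{Records}
We now describe the position that \PI aims for after $j$ moves each.
On a wide board, a \emph{short seed} is a union of clusters of sizes
$k_1+k_2,k_3,\dots,k_c$, one in each bin of an arena except for one
\emph{omitted} bin. The bins that meet a set are called the \emph{bins
of} that set.

\begin{defn}
  A \emph{record} is a pair of disjoint $j$-sets $A=S\cup\{x\}$ and
  $B=T\cup\{y\}$, where $|S|=|T|=k$, subject to the following
  conditions. On a narrow board $S$ is a seed. On a wide board one of
  these holds:
  \begin{enumerate}[label=(W\arabic*)]
    \item $S$ is a seed and $T$ meets at least two bins of its arena;
    \item $S$ is a seed in the arena containing the bins $\alpha$ and
    $\alpha+1$, and each of $S$ and $T$ has at least $2k/3$ points
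    in~$\alpha$;
    \item $S$ is a short seed, $T$ meets its omitted bin, and at least
    $k-k_1$ points of $T$ lie outside the bins of $S$.
  \end{enumerate}
  Moreover, on either board the record is of one of two sorts.
  \begin{itemize}
    \item It is \emph{tied} if $S$ is a seed and $A\cup T$ is a flat.
    \item It is \emph{free} if $S$ is short or $S\cup T$ lies in no
    flat, and $x$ satisfies the following. It lies in a bin of $S$ but
    not in $\Gamma(S\cup T)$ and, for each $s\in S$ in that bin, the
    pair $\{x,s\}$ names $\col(T)$ and has a colour outside $\Pi(T)$.
  \end{itemize}
\end{defn}

In every record $A$ and $S$ have the same bins. In a tied record,
\begin{equation}\label{e:tied}
  \text{$T$ has at least $19$ points in each bin of the arena.}
\end{equation}
Indeed, the flat has $k_a+k_b$ or $k_a+k_b+1$ points in the bin, for
some $a\le b$, and so $S$ has at most $k_b$ of them.

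\begin{lemma}\label{l:opening}
  \PI can ensure that his first $j$ points $A$ and \PII's first $j$
  points $B$ form a record.
\end{lemma}
\begin{proof}
  \PI can build a cluster greedily from any free root, since at each
  step at most $k^3+k^2+2k<L$ points are unavailable. So on a narrow
  board he can make a seed in $k$ moves. In case (b) he chooses the
  last root so that the sum is right.

  On a wide board he spends $2k/3$ moves on a cluster in one bin
  $\alpha$, which will be his largest cluster. If all of \PII's replies
  are in $\alpha$, he continues so as to satisfy (W2). Otherwise \PII
  has entered a bin $\beta\ne\alpha$. Then \PI takes the arena
  containing $\alpha$ and $\beta$, and completes clusters of sizes
  $k_2,\dots,k_c$ in its bins other than $\beta$. If any of \PII's
  first $k-k_1$ points lies in these bins, \PI adds a cluster of size
  $k_1$ in $\beta$, giving (W1). If not, he enlarges the cluster of
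  size $k_2$, giving (W3).

  Let $S$ and $T$ be the players' first $k$ points. If $S$ is a seed
  and $S\cup T$ lies in a flat, \PI plays the last point of that flat.
  Otherwise he takes a root $a$ of $S$ and plays a free point $x$ of
  its bin, outside $\Gamma(S\cup T)$, with $x\equiv
  a+e_{\col(T)}\pmod{M_2}$, and with $x-s\notin\Pi(T)$ modulo $M_1$
  for all $s$ in the cluster. This is possible as $9j^4k<M_1$ and $q$
  is large. Any reply $y$ completes a record.
\end{proof}

The next two lemmas say that \PII cannot claim to have played the same
opening against \PI. We use primes for the parts of a second record.

\begin{lemma}\label{l:arena}
  Take two free records on a wide board. Suppose that in every bin $T$
  has no more points than $A'$, and $T'$ has no more points than $A$.
  Then $S$ and $S'$ are seeds in the same arena.
\end{lemma}
\begin{proof}
  We first show that the arenas agree. This is clear if either record
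  satisfies (W1). If both satisfy (W2) then $\alpha=\alpha'$, since
  $A'$ has at least $2k/3$ points in each of these bins. If both
  satisfy (W3) then the omitted bin of each is a bin of the other, so
  the omitted bins are distinct and lie in both arenas. Finally, if
  the first satisfies (W2) and the second (W3), then $\alpha$ is a bin
  of $S'$. So $T'$ has at least $k-k_1$ points outside $\alpha$,
  whereas $A$ has at most $k/3+1$, a contradiction.

  Now suppose that $S$, say, is short. As $T$ lies in the common
  arena, it has at least $k-k_1$ points in the omitted bin. But $A'$
  has at most $k_c+1<k-k_1$ points in any bin.
\end{proof}

\begin{lemma}\label{l:reverse}
  Take two records, at least one of them free, in which $S$ and $S'$
  are seeds in the same arena. Then we cannot have both $T\subset A'$
  and $T'\subset A$.
\end{lemma}
\begin{proof}
  Suppose that both inclusions hold, and that the first record is free.

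  If the second is tied then the flat $Y=A'\cup T'$ contains $T\cup
  T'$. Since $S\cup T$ lies in no flat, $T'\ne S$, and so $x\in Y$.
  All but at most two points of $Y$ lie in $S\cup T$, so
  $Y\subseteq\Gamma(S\cup T)$. This contradicts $x\notin\Gamma(S\cup T)$.

  If the second is free then neither $S\cup T$ nor $S'\cup T'$ is a
  double. So $T\ne S'$ and $T'\ne S$; that is, $x'\in T$ and $x\in
  T'$. Now $T$ contains $x'$ and a point of $S'$ in the same bin, so
  $T$ names $\col(T')$. Likewise $T'$ contains $x$ and a point of $S$
  in the same bin, so $T'$ has a colour outside $\Pi(T)$. These two
  statements are incompatible.
\end{proof}

\subsection{Proof of Lemma~\ref{l:flats}}
Let $U$ be a double. In each bin of its arena it has an even number of
points, and at least $40$. Also, if $2u\ne0$ then
\begin{equation}\label{e:ap}
  \text{at most six points $p$ of a bin satisfy $p,\;p+u,\;p+2u\in U$.}
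\end{equation}
Indeed, two points of such a triple lie in the same cluster, and each
of the two clusters has at most one pair with difference $u$ and one
with difference~$2u$. In particular, a shift preserving $U$ has
$2u_i=0$ on every bin of the arena.

\medskip\noindent\emph{Symmetric doubles.} In case (c), we first treat
the doubles $U$ that are preserved by a reflection $\rho$. By the last
remark $\rho$ is unique on the arena. A cluster has at most two points
in common with its mirror image, so the two clusters in any bin differ
in size by at most two, and hence have equal size. Thus one bin has
more points of $U$ than any other. The fixed point of $\rho$ in this
bin is not in $U$, by parity. We add it to $U$ to make a flat. This
rule is $G$-invariant.

Suppose that two such flats $Y$ and $Y'$, with reflections $\rho$ and
$\rho'$, share at least $2k$ points. On each bin of their arena
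$\rho'\rho$ is a translation, by $u$ say. All but at most two points
$p$ of $Y$ in this bin have $p+u\in Y$, so all but at most seven have
$p,p+u,p+2u\in U$. By~\eqref{e:ap}, $u=0$. Hence $\rho=\rho'$ on the
arena. Since $Y\setminus Y'$ is then $\rho$-invariant and has at most
one point, it consists of fixed points, and so does $Y'\setminus Y$.
So the two doubles are equal, and $Y=Y'$.

\medskip\noindent\emph{Other doubles.} We treat the remaining orbits of
doubles one at a time; there are at most countably many. Let $U$ be a
double that does not yet lie in a flat. We claim that its stabiliser in
$G$ fixes some bin $\beta$ of its arena pointwise.

In cases (a) and (c) the stabiliser contains no reflection, so it
consists of shifts, and any bin of the arena will do. In case (b), the
sum $k_a+k_b$ determines $\{a,b\}$, so no three bins have the same
number of points of $U$. As $m$ is odd, the stabiliser again consists
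of shifts. If the claim failed then $U$ would be invariant under adding
$q/2$ in each bin, and this would exchange the two seeds. Their sums of
roots would then differ by $mq/2\equiv q/2\pmod q$, contrary to the
definition of a seed. This proves the claim.

We choose $x\in\beta\setminus U$ and declare the images of
$Y=U\cup\{x\}$ under $G$ to be flats. It is enough to show that only
boundedly many choices of $x$ produce two flats with $2k$ common
points.

If $Y$ shares $2k$ points with an earlier flat, then that flat contains
$x$ and contains a double near $U$. There are boundedly many such
flats.

If $Y$ shares at least $2k$ points with $gY$, where $gU\ne U$, then
$gU$ is near $U$. This leaves boundedly many possibilities for $gU$,
and each of them determines $g$ on $\beta$. For each, exclude the $x$
with $x\in gU$ or $gx\in U$. We are left with the case where $gx=x$ and
$|gU\setminus U|=1$. Here $g$ preserves $\beta$, so it is a reflection
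or a shift. A reflection fixes just one point of $\beta$, which we
exclude. For a shift there would be a bin in which translation by some
$u$ takes exactly one point of $U$ out of $U$. This is impossible by
parity if $2u=0$, and by~\eqref{e:ap} otherwise. \qed

\section{First player wins in bounded time}\label{s:game}
The idea is as follows. To survive for long, a player must own the set
$A$ of some record, together with most of several sets, called cells,
that are determined by its set $B$. The lines stop anyone who owns $B$
from doing much damage to these cells. Thus \PI's cells will be safe.
For \PII's cells to be safe too, he must use a record whose second set
is made from \PI's points, and we shall reduce this to
Lemma~\ref{l:reverse}. One further set, called a pool, brings the size
of the lines up to~$r$.

\subsection{The lines}\label{s:lines}
A bijection between two $j$-sets is a \emph{similarity} if, for each
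pair of points, it preserves the set of codes and whether or not the
points share a bin. Similar sets have the same colours and name the
same sets. The \emph{type} of $(P,p)$, where $|P|=j$ and $p\in P$, is
its class under similarities respecting the marked point. The possible
types lie in a finite list depending only on $j$ and $M$.

Let $V$ be a constant, large in terms of $k$ and $K$. Choose disjoint
$K$-sets of positive integers, called \emph{patterns}, each labelled
with a type and as either \emph{hard} or \emph{soft}, so that:
\begin{itemize}
  \item their union is a finite Sidon set, any two of whose elements
  differ by more than $L$;
  \item the elements of each pattern are distinct modulo $M_1$;
  \item for each label, and each $K$ residues modulo $M$ that are
  distinct modulo $M_1$, at least $V$ patterns have that label and
  those residues.
\end{itemize}
This can be done greedily. Let $\Lambda$ be a multiple of $M$ larger
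than all the integers used.

Let $D$ be a pattern labelled with the type of $(P,p)$. If $D$ is hard
then the sets $p+D$ and $p-D$, in the bin of $p$, are \emph{fine cells}
of $(P,p)$ with \emph{centre}~$p$. On a wide board, if $p$ lies in bin
$i$, then the set of bins $i+D$ is a \emph{coarse cell} of $(P,p)$ with
centre~$i$; here $D$ may be hard or soft. We also call these cells of
$P$, and a cell is hard or soft according to its pattern.

A \emph{pool} is a set $a+D_g$ or $a-D_g$ in the long direction. So it
is a set of points in one bin if the long direction is $\Z_q$, and a
set of bins otherwise. When convenient we identify a set of bins with
its union.

By the Sidon property, two fine cells, or two coarse cells, share at
most two elements unless they have the same centre, sign and pattern.
In particular a cell determines its centre and its type. Likewise,
distinct pools share at most two elements. By the choice of $\Lambda$,
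a pool and a cell share at most one.

A set $F$ \emph{occupies} an element of a cell or pool if it contains
that point, or meets that bin. It \emph{intrudes on} an element of a
hard cell if it occupies it. It intrudes on a bin of a soft cell if it
has two points at distance at least $3$ in that bin. Finally, $F$
\emph{fills}
\begin{itemize}
  \item a fine cell if it has exactly $K-t$ of its points;
  \item a coarse cell if it meets $K-3t$ of its bins in exactly three
  consecutive points, and each other bin of the cell in exactly two
  consecutive points;
  \item a pool if it has exactly $r-1$ points in it.
\end{itemize}
Give fine cells \emph{weight} $1$ and coarse cells weight $3$. Filling
a cell of weight $w$ then takes $w(K-t)$ points.

A \emph{frame} consists of a record $(A,B)$, some cells of $B$ of total
weight $6j$, and a pool. The set $A$, the cells and the pool must be
pairwise disjoint. For each $p\in B$, the cells must include a fine
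cell of $(B,p)$ if $p$ is in a bin of $A$, and a coarse cell of $(B,p)$
if the board is wide.

\begin{defn}
  A set $F$ is \emph{complete} if, for some frame, it contains $A$,
  fills the cells and the pool, has exactly $J$ other points, and
  obeys these rules.
  \begin{enumerate}[label=(R\arabic*)]
    \item $F$ has at most three points in any bin that is not a bin of
    $A$.
    \item $F$ intrudes on at most $t$ elements of any cell of any
    $j$-subset of $F$.
    \item Every $k$-set $P\subseteq F$ with $\col(P)\subseteq\Pi(B)$
    lies in $A$.
    \item If $S$ is a seed, then no flat $Y$ satisfies $B\subseteq
    Y\subseteq B\cup F$.
  \end{enumerate}
  The \emph{lines} of our game are the $r$-sets that lie in no complete
  set.
\end{defn}

This game is $G$-invariant. A complete set has $N_0=j+6j(K-t)+J$ points
outside its pool, and $N=N_0+r-1$ points in all. Since $N_0$ is a
constant, Proposition~\ref{p:main} will follow once we show that \PI
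wins within $N$ moves. We start with the observation that a player who
survives this long is nearly complete.

\begin{lemma}\label{l:global}
  Suppose that $F'$ has $N$ points and contains no line, and that
  $E\subseteq F'$ has at most $N_0$ points. Then some complete set
  contains $E$ and agrees with $F'$ outside its own pool.
\end{lemma}
\begin{proof}
  Every subset of $F'$ of size at most $r$ lies in a complete set, and
  we may assume $r\ge5N_0$. By (R1), an $r$-subset of $F'$ occupies at
  least $(r-N_0)/3$ elements of some pool $\Omega$. Choose
  $E_0\subseteq F'$ consisting of $N_0+3$ points in distinct elements
  of $\Omega$. Since distinct pools share at most two elements, every
  complete set containing $E_0$ has pool $\Omega$.

  It follows that $F'$ has at most $r-1$ points in $\Omega$ and at most
  $N_0$ outside it. So it has exactly $N_0$ outside. Take a complete
  set containing these points, $E_0$ and $E$.
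\end{proof}

\subsection{Choosing a frame}
\PI starts with the opening of Lemma~\ref{l:opening}, reaching a record
$(A,B)$. Put
\[
H=\col(B),\qquad \Pi=\Pi(B)\cup H,\qquad Q=A\cup B\cup\Gamma(A\cup B).
\]
He now chooses a frame, and also a second, \emph{spare}, pool. On a
narrow board he takes six fine cells of $(B,p)$ for each $p\in B$. On a
wide board he takes one coarse and three fine cells of $(B,p)$ if $p$
is in a bin of $A$, and two coarse cells otherwise. His coarse cells
of $(B,p)$ are soft if $(A,a)$ has the same type as $(B,p)$ for some
$a$ in the bin of $p$, and are hard otherwise. Pools of points are put
in a bin of $A$.

We call the elements of these cells and pools \emph{new points} and
\emph{new bins}. Fix a bin $\alpha_0$ of $A$.

\begin{lemma}\label{l:choice}
  The cells and pools can be chosen to be pairwise disjoint and
  disjoint from $Q$, with any two new points of a bin more than $L$
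  apart, and so that the following hold.
  \begin{enumerate}[label=(\roman*)]
    \item A new point has a colour outside $\Pi$ with each other new
    point of its bin, and with each point of $A$ in its bin. A new bin
    has a colour outside $\Pi$ with each other new bin, and with each
    bin of $A$.
    \item A new point names $H$ with each other new point of its bin,
    and with each point of $S$ in its bin. A new bin names $H$ with
    each other new bin, and with $\alpha_0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Cut each finite bin of $A$, and on a wide board also $\Z_m$, at
  distance more than $\Lambda$ from $A\cup B$, and number the elements
  consecutively. No cell of $B$ crosses a cut. Regard each element of a
  cell, and each whole pool, as one item; there are at most $R$ items.
  (The elements of a pool that crosses no cut are congruent
  modulo~$M$.)

  We prescribe a residue modulo $M$ for each item in turn. Modulo
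  $M_2$, the $i$th item gets $a+ie_H$. Here $a$ is the root of $S$ in
  the relevant bin for items made of points, and $a=\alpha_0$ for items
  made of bins. Modulo $M_1$, we require its differences from the
  earlier residues, and from the coordinates of the points and bins of
  $A$, to avoid $\Pi\cup\{0\}$. This is possible since
  $(R+2j)(|\Pi|+1)<M_1$.

  For each cell, taken with the plus sign, there are $V$ patterns
  giving the prescribed residues. Each forbidden position rules out at
  most one of them, and there are at most $|Q|+(2L+1)R<V$ forbidden
  positions. So the cells can be chosen one by one.

  For the pools, use $D_g$ with $g\notin\Pi$ modulo $M_1$ and $g\equiv
  e_H\pmod{M_2}$. The long direction has room for two translates of
  $D_g$ with the prescribed residues, far from each other, from the
  cut, from $Q$ and from the cells. The code $g$ gives (i) and (ii)
  for pairs within a pool, and the prescribed residues give them for
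  all other pairs.
\end{proof}

Let the \emph{core} $Z$ consist of $A$, all new points, and three
consecutive points of each new bin.

\begin{lemma}\label{l:names}
  Every $j$-subset of $Z$ other than $A$ names $H$.
\end{lemma}
\begin{proof}
  Suppose that $P\subseteq Z$ does not name $H$ and is not contained in
  $A$. We use Lemma~\ref{l:choice}(ii). If $P$ has a new point in some
  bin, then its only other possible point there is $x$. Also $P$ meets
  at most one new bin, and if it meets one then it misses $\alpha_0$.
  Since $A$ has at least $20$ points in each of its bins, $|P|<j$.
\end{proof}

\subsection{The strategy}
Call a cell \emph{shielded} if it is a cell of some $j$-subset of $Z$.
Call it \emph{exposed} if it is not shielded, is not one of \PI's
cells, and is either coarse or contained in a bin of $A$.

The first time that \PII occupies $h$ elements of an exposed cell, if
this ever happens, \PI makes one such cell $\Sigma$ his \emph{target}.
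Let $H'$ be the set of colours of its type. \PI picks a set $W$ of
$3t+1$ unoccupied elements of $\Sigma$, disjoint from $Z\cup Q$, such
that each of them has a colour outside $\Pi\cup H'$ with
\begin{itemize}
  \item each other element of $W$, and the centre of $\Sigma$;
  \item each point of $A$ in its bin (if $\Sigma$ is fine), or each bin
  of $A$ (if $\Sigma$ is coarse).
\end{itemize}
This can be done greedily. Indeed, after cutting the cycle, each
residue modulo $M_1$ is taken by at most two elements of $\Sigma$, and
$Z$ occupies at most $13j+2$ elements of $\Sigma$. So the number of
excluded elements is bounded in terms of $k$ alone, while $\Sigma$ has
$K$ elements. Until there is a target we put $W=\emptyset$.

\begin{lemma}\label{l:rules}
  Let $F$ consist of $A$, some new points, at most three consecutive
  points in each new bin, and either some points of $W$ or at most two
  points in each bin of $W$, as appropriate. Then $F$ obeys (R1)--(R4)
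  for the record $(A,B)$. In particular $Z$ does.
\end{lemma}
\begin{proof}
  Rule (R1) is clear. We prove (R3) with $\Pi$ in place of $\Pi(B)$.
  Suppose that $P\subseteq F$ has all its colours in $\Pi$ and is not
  contained in $A$. We use Lemma~\ref{l:choice}(i) and the choice of
  $W$. If $P$ meets a new bin or a bin of $W$, then it meets at most
  one bin of each of these sorts and no bin of $A$, so $|P|\le5$.
  Otherwise $P$ has a point outside $A$ in a bin of $A$. In any such
  bin it has at most two points, so $|P|\le j-18<k$.

  For (R2), a cell that is neither one of \PI's cells nor the target
  has at most $13j+4\le t$ elements occupied by $F$. There is no
  intrusion on \PI's soft cells. So it is enough to show that his hard
  cells and the target are not cells of any $j$-set $P\subseteq F$.

  For his fine cells this holds because their centres lie in $B$, which
  is disjoint from $F$. If one of his hard coarse cells were a cell of
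  $P$, then $\col(P)=H\subseteq\Pi$. So $P=A$ by the first paragraph,
  and he would have chosen a soft cell instead. If $\Sigma$ were a cell
  of $P$, then $P$ would occupy the centre of $\Sigma$ and have
  $\col(P)=H'$, so $P$ would miss $W$. Translating within the new bins
  would then move $P$ into $Z$, keeping $\Sigma$ as one of its cells.
  But $\Sigma$ is not shielded.

  For (R4), suppose that $S$ is a seed and $B\subseteq Y\subseteq B\cup
  F$. Any $L+1$ consecutive points include at most three points of
  $F\setminus A$, so every cluster of a double in $Y$ meets $A\cup B$.
  Hence $Y\subseteq Q$, and so $Y$ is $A\cup B$ with one point of $A$
  removed. If the record is tied, $Y$ and $A\cup T$ are distinct flats
  with $2k$ common points. If it is free, then either $S\cup T\subset
  Y$ or $x\in Y\subseteq\Gamma(S\cup T)$. Each of these is impossible.
\end{proof}

\PI fills a coarse cell one bin at a time. He plays a point whose
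neighbours are both free, and then one of those neighbours. If he does
not yet have $K-3t$ triples in the cell, he then extends the pair to
three consecutive points if he can. He fills a pool by playing in
unoccupied elements of it. After the opening, he makes the first
available move in the following list.
\begin{enumerate}
  \item Answer a move that \PII has just made in a bin of $W$, as
  follows. If it is \PII's first point there, $v$ say, play $v+1$. If
  it is his second, and is one of $v-1$ and $v-2$, play the other.
  \item Continue with the current bin of a coarse cell.
  \item If the target is fine, and \PI has at most $t$ points of $W$,
  take another.
  \item Go on filling the cells and the pool of the frame.
  \item Play in an unoccupied element of the spare pool.
\end{enumerate}
Between two successive moves of \PI in a bin of one of his coarse
cells, \PII plays there at most once. So \PI always gets his pair. If he
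cannot extend it then \PII has two points at distance $3$, and intrudes
on that bin.

\begin{lemma}\label{l:survive}
  \PI can follow this strategy for $N$ moves without losing, unless
  \PII loses first.
\end{lemma}
\begin{proof}
  Steps~1 and~3 account for at most $2(3t+1)=J$ moves in all. Each pool
  has $3r$ elements and $N\le2r$, so there is always room in the pools.
  In particular, \PI does not reach step~5 in his first $r$ moves,
  whatever \PII does.

  At any later move of \PI, \PII has at least $r$ points and no line.
  As he owns $B$, rule (R2) shows that he intrudes on at most $t$
  elements of each of \PI's cells: a violation would already be visible
  in $j+2(t+1)\le r$ of his points. So \PI can fill all of his cells,
  and he reaches step~5 only when they and his pool are filled.

  In either case, during his first $N$ moves \PI has at most $J$ points
  outside $A$ and the cells and pool of his frame. Disregarding \PII's
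  points, we can therefore enlarge his set so that it fills the cells
  and the pool and has exactly $J$ other points, using the spare pool
  as necessary. By Lemma~\ref{l:rules} the result is complete. So \PI
  owns no line.
\end{proof}

\subsection{Proof of Proposition~\ref{p:main}}
Suppose, for a contradiction, that \PII makes $N$ moves without losing,
and let $F'$ be his set. Apply Lemma~\ref{l:global} with $E$ consisting
of $B$ and, if there is a target, $h$ points of $F'$ in distinct
elements of it. We obtain a complete set $F^*\supseteq E$. Let
$(A',B')$ be the record of its frame. The cells of this frame are
disjoint from its pool, so $F'$ fills them.

\medskip\noindent\emph{There is no target.} A complete set occupies at
most $13j+J+1<h$ elements of any cell that is not in its frame. So a
target $\Sigma$ would be in the frame of $F^*$, and $F'$ would fill it.

If $\Sigma$ is fine, \PII needs at least $K-t-h$ more moves for this
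after $\Sigma$ becomes the target. \PI reaches step~3 with a delay of at
most two moves, so he has time to take $t+1$ of the $3t+1$ points of
$W$. If $\Sigma$ is coarse, step~1 ensures that $F'$ meets none of the
$3t+1$ bins of $W$ in exactly three consecutive points. In neither case
does $F'$ fill~$\Sigma$.

\medskip\noindent\emph{Copies of $B'$.} It follows that no cell in the
frame of $F^*$ is exposed. None of them is one of \PI's hard cells,
since $F'$ occupies at most $t$ elements of each of those. Also, \PI's
soft cells are cells of $A$, so they are shielded. Hence every cell of
this frame that is coarse, or lies in a bin of $A$, is shielded. Since
a cell determines its centre and type, we have the following for each
$p\in B'$.
\begin{enumerate}[label=(S\arabic*)]
  \item On a wide board, some similarity from $B'$ onto a subset of $Z$
  takes $p$ to a point of the same bin.
  \item If $p$ lies in a bin of both $A$ and $A'$, then some similarity
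  from $B'$ onto a subset of $Z$ fixes $p$.
\end{enumerate}
Call the images of these similarities \emph{copies}. There is at least
one copy, since on a narrow board (S2) applies to every $p$. We draw
three conclusions.
\begin{enumerate}[label=(S\arabic*),start=3]
  \item If some copy is not $A$, then $A'=B$.
  \item If $(A,B)$ is free, then $T\subset A'$.
  \item If $(A',B')$ is free, then each of the similarities maps $T'$
  into $A$.
\end{enumerate}
For (S3), Lemma~\ref{l:names} shows that the copy names $\col(B)$, and
hence so does $B'$. By (R3) for $F^*$, every $k$-subset of $B$ lies in
$A'$. For (S4), by (S3) we may assume that $A$ is a copy. Then $B'$
names $\col(T)$ because $A$ does, and we use (R3) again. For (S5),
there is nothing to prove if every copy is $A$. Otherwise $B=A'$ names
$\col(T')$, and we use (R3) for $Z$.

\medskip\noindent\emph{The arenas agree.} We claim that $S$ and $S'$ are
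seeds in the same arena, and that $T'$ lies in this arena. This needs
proof only on a wide board.

If $(A',B')$ is tied then, by~\eqref{e:tied} and (S1), $Z$ has more than
three points in each bin of the arena of $S'$. These are therefore all
bins of $A$, and the claim follows.

So suppose that $(A',B')$ is free. By (S1) and (S5), $T'$ has no more
points than $A$ in any bin, and in particular lies in the arena of
$S$. If $(A,B)$ is tied, then~\eqref{e:tied} and rule (R1) for $F^*$
show that every bin of this arena is a bin of $A'$, as required. If
$(A,B)$ is free, we use (S4) and Lemma~\ref{l:arena}.

\medskip\noindent\emph{The contradiction.} By the claim, (S2) applies to
every point of $T'$, so $T'\subseteq Z$.

Suppose first that some copy is not $A$, so that $A'=B$ and $T\subset
A'$. If $(A',B')$ were tied, the flat $B\cup T'$ would violate (R4) for
$Z$. So it is free, and then $T'\subset A$ by (S2) and (S5). This
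contradicts Lemma~\ref{l:reverse}.

Suppose instead that every copy is $A$. Then $B'$ lies in the arena (by
(S1), if the board is wide), and so $B'=A$ by (S2). In particular
$T'\subset A$. If $(A,B)$ were tied, the flat $A\cup T$ would violate
(R4) for $F^*$. So it is free, and $T\subset A'$ by (S4). This again
contradicts Lemma~\ref{l:reverse}.

Thus \PII cannot make $N$ moves without losing. By
Lemma~\ref{l:survive}, \PI wins within $N=r+N_0-1$ moves. \qed

\section{Open Problems}
Theorem~\ref{t:uniform} leaves a gap at each end of the range of $r$.
At the top, a Player~I win needs $r\le n/2$, since \PII must be able to
own a line. Our restriction $r=O(n^{1/4})$ comes from fitting the pools
into the board.

\begin{question}
  Is there an $r_0$ such that, whenever $r_0\le r\le n/2$ and $n$ is
  not a power of $2$, some transitive avoidance game on $n$ points
  with all lines of size $r$ is a \PI win?
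\end{question}

Such an $r_0$ would have to be at least $6$. Indeed, the proof of
Theorem~\ref{t:small} also covers lines of size $5$ when $2$ is a
primitive root modulo $p$, as it is for $p=83$, because $V^\perp$ then
has no member of weight~$5$. This obstruction does not affect boards of
odd size, or $\Z$.

\begin{question}
  Is there a transitive \PI win with all lines of size $3$ on every
  sufficiently large board of odd size? Is there one on an infinite
  board?
\end{question}

Finally, we have not tried to make the constant in
Theorem~\ref{t:main} small.

\begin{question}
  What is the least $s$ for which there are arbitrarily large
  transitive avoidance games that \PI wins within $s$ moves?
\end{question}

\end{document}
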